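\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\crit}{crit}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}

\begin{document}

\title[The congruence lattice of a free lattice]
{Tensor products and the congruence lattice of a free lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1974, E. T. Schmidt represented every finite distributive
lattice as the congruence lattice of a modular lattice. This is
now known for all distributive algebraic lattices with at most
$\aleph_1$ compact elements, and also with ``locally finite'' in
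place of ``modular''. In 2007, F. Wehrung asked for a lattice whose
congruence lattice is not that of any modular lattice, and for one
whose congruence lattice is not that of any locally finite lattice.

We solve both problems: \emph{if the congruence lattice of a
lattice $K$ is isomorphic to that of the free lattice on $\aleph_2$
generators, then $K$ contains a free lattice on three generators.}
So $K$ is not locally finite and satisfies no nontrivial lattice
identity; in particular, it is not $n$-modular for any $n$. The
cardinal $\aleph_2$ is best possible.

The proof uses tensor products of finite lattices. We also show that
exactly three lattice varieties are closed under such products,
which solves a problem of G. Gr\"atzer and F. Wehrung.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

R. P. Dilworth proved that every finite distributive lattice is
isomorphic to the congruence lattice $\Con K$ of some lattice $K$.
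One can require that $K$ satisfy an identity. E.~T. Schmidt
\cite{Sc74} made $K$ modular. G. Gr\"atzer and F. Wehrung
\cite{GW99} made it finite and $3$-modular; here the
\emph{$n$-modular} laws are successively weaker identities, starting
with modularity, which ensure that the tensor product $M_3\otimes K$
is a lattice. More generally, a distributive algebraic lattice with
at most $\aleph_1$ compact elements is the congruence lattice of a
modular lattice (F. Wehrung \cite{We00}) and of a locally finite
lattice (G. Gr\"atzer, H. Lakser, and F. Wehrung \cite{GLW00}).

F. Wehrung \cite{We07} found a distributive algebraic lattice that
is not the congruence lattice of any lattice, and P. R\r{u}\v{z}i\v{c}ka
\cite{Ru08} reduced the number of its compact elements to $\aleph_2$.
This left open whether the two smaller classes represent everything
that arbitrary lattices do. The following are among the problems
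that conclude \cite{We07}:

\smallskip
1. Is there a lattice whose congruence lattice is not isomorphic to
that of any \emph{modular} lattice?

2. Is there a lattice whose congruence lattice is not isomorphic to
that of any \emph{locally finite} lattice?
\smallskip

We answer both questions with a single example, which works for
every nontrivial identity in place of modularity. Let $\FL(\kappa)$
denote the free lattice on $\kappa$ generators. Our main result is
Theorem~\ref{T:main}:

\smallskip
\emph{If $K$ is a lattice and $\Con K\cong\Con\FL(\aleph_2)$, then
$K$ has a sublattice isomorphic to $\FL(3)$.}
\smallskip

It was known that such a $K$ cannot be sectionally complemented, see
M. Plo\v{s}\v{c}ica, J. T\r{u}ma, and F. Wehrung \cite{PTW98}. The
closest earlier result is due to P. Gillibert \cite{Gi12}. Let
$\mathbf V$ and $\mathbf W$ be lattice varieties such that
$\mathbf V$ is contained neither in $\mathbf W$ nor in its dual, and
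\emph{assume that every simple member of $\mathbf W$ has a prime
interval}. Then some member of $\mathbf V$ with at most $\aleph_2$
elements has a congruence lattice that is not representable in
$\mathbf W$. The assumption fails for every variety containing the
modular lattices, as continuous geometries show.

Let us indicate the difficulty. Each free generator $\xi$ yields a
chain in $K$ whose steps are collapsed alternately by ``$\xi=0$'' and
by ``$\xi=1$''. If these chains have two steps, all in the same
order, then their middle elements imitate the generators. This is the
idea of \cite{Gi12}; it rests on free sets and on the distributivity
of two-generated lattices, and we use it too. In general, the chains
are long. As in the erosion method of \cite{We07}, we examine them one
level at a time, but by a different device. We take the first level
that has a visible effect under some substitution in \emph{some}
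finite lattice $A$. Substitutions in $A\otimes L$ then let the
elements of an arbitrary finite lattice $L$ switch this effect on and
off. Thus $K$ imitates $L$ up to errors from the preceding level, and
these have no visible effect, because $A\otimes L$ is again a finite
lattice.

Section~\ref{S:tensor} contains a lemma on tensor products, and
Section~\ref{S:free} a refinement of a free set theorem of A. Hajnal
and A. M\'at\'e \cite{HM75}. In Section~\ref{S:blocks}, we construct
the elements of $K$ that we need, and in Section~\ref{S:labels}, we
compute with them. The main result follows in Section~\ref{S:main}.
In Section~\ref{S:varieties}, we solve Problem~1 of \cite{GW99}: the
only lattice varieties closed under tensor product are the trivial
variety $\mathbf T$, the variety $\mathbf D$ of distributive lattices,
and the variety $\mathbf L$ of all lattices. Some open problems are
listed in Section~\ref{S:discussion}.

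\section{Tensor products}\label{S:tensor}

Let $A$ and $L$ be finite nontrivial lattices, and put $L^-=L-\{0\}$.
By Theorem~5 of \cite{GW99}, the tensor product $A\otimes L$ can be
identified with the set of all maps $\varphi\colon L^-\to A$ such that
\[
   \varphi(x\vee y)=\varphi(x)\wedge\varphi(y),
   \qquad\text{for all }x,y\in L^-,
\]
ordered componentwise; the reader may take this as the definition.
It is a finite lattice with componentwise meets, whose bounds are the
constant maps $0$ and $1$. Its members are antitone. For $L=M_3$, it
is Schmidt's lattice $M_3[A]$ of balanced triples. For $d\in A$ and
$a\in L$, the element $d\otimes a$ is given by
\[
   (d\otimes a)(x)=
   \begin{cases}
      d,&\text{if }x\le a;\\
      0,&\text{otherwise.}
   \end{cases}
\]
We write $\J(D)$ for the poset of nonzero join-irreducible elements
of a finite lattice~$D$.

\begin{lemma}\label{L:tensor}
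Let $D$ be a distributive $\{0,1\}$-sublattice of $L$. Then
$A\otimes L$ has a $\{0,1\}$-sublattice $T$ such that
\begin{enumerate}
\item[(i)] $d\otimes a\in T$, for all $d\in A$ and $a\in D$;
\item[(ii)] restriction to $\J(D)$ is a $\{0,1\}$-lattice embedding
of $T$ into $A^{\J(D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in L$, let $\overline x$ be the least element of $D$ above
$x$; then $\overline{x\vee y}=\overline x\vee\overline y$. For
$\varphi\in A\otimes L$, put $\varphi^\circ(x)=\varphi(\overline x)$.
Then $\varphi\mapsto\varphi^\circ$ is an isotone self-map of
$A\otimes L$ with $\varphi^\circ\le\varphi$. Let $T$ be the set of its
fixed points. It contains the bounds, is closed under meets, and
satisfies (i). If $\varphi,\psi\in T$, then $(\varphi\vee\psi)^\circ$
is an upper bound of $\varphi$ and $\psi$, so it equals
$\varphi\vee\psi$. Hence $T$ is a sublattice.

Every $\varphi\in T$ satisfies
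\[
   \varphi(x)=\bigwedge\{\,\varphi(e)\mid e\in\J(D),\ e\le\overline x\,\}.
\]
Conversely, the elements of $\J(D)$ are join-prime in $D$, so this
formula extends any antitone map $\J(D)\to A$ to a member of $T$.
Therefore, restriction is an order isomorphism from $T$ onto the set
of antitone maps. This set is a $\{0,1\}$-sublattice of $A^{\J(D)}$,
and (ii) follows.
\end{proof}

\section{Free sets}\label{S:free}

A family of sets is a \emph{$\Delta$-system} with \emph{root} $R$, if
any two members with distinct indices intersect in $R$. We use two
standard facts, see \cite{Je03}. A family of $\kappa$ finite sets,
with $\kappa$ regular and uncountable, has a subfamily of $\kappa$
sets that is a $\Delta$-system. A regressive function on a stationary
subset of $\omega_2$ is constant on a stationary set (Fodor's Lemma).
For sets of ordinals, $X<Y$ means that every element of $X$ is less
than every element of $Y$.

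\begin{lemma}\label{L:thin}
Let $Q_1,\dots,Q_m$ be pairwise disjoint sets of cardinality
$\aleph_1$, and let $\psi(\gamma)$ be a finite set, for each $\gamma$
in their union. Then there are uncountable sets $Q_r'\subseteq Q_r$
such that $\delta\notin\psi(\gamma)$, for all distinct
$\gamma,\delta\in Q_1'\cup\dots\cup Q_m'$.
\end{lemma}

\begin{proof}
Shrink each $Q_r$ so that the sets $\psi(\gamma)$, $\gamma\in Q_r$,
form a $\Delta$-system, and delete the $m$ roots from all the $Q_r$.
A remaining element lies in $\psi(\gamma)$ for at most $m$ remaining
$\gamma$, so it is in conflict with only finitely many others. We can
now build the $Q_r'$ in $\omega_1$ steps, adding one element to each
of them at every step.
\end{proof}

Suppose that a finite set $\Phi(\gamma,\delta)\subseteq\delta$ is
given, for all $\gamma<\delta<\omega_2$. Two elements $\gamma<\delta$
of a set $\Gamma\subseteq\omega_2$ form an \emph{isolated pair} of
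$\Gamma$, if
\[
   \Phi(\gamma,\delta)\cap\Gamma\subseteq\{\gamma\}.
\]
By Hajnal and M\'at\'e \cite{HM75}, there are arbitrarily large finite
sets in which all pairs are isolated. We need large sets built around
two \emph{fixed} ordinals. The first step of the following proof is
essentially their argument.

\begin{lemma}\label{L:free}
There are $\alpha<\beta<\omega_2$ with the following property. For
every $m>0$, there are $m$-element sets $X,Y\subseteq\omega_2$ with
$X<\{\alpha,\beta\}<Y$ such that every pair contained in
$X\cup\{\alpha,\beta\}$ or in $\{\alpha,\beta\}\cup Y$ is an isolated
pair of $X\cup\{\alpha,\beta\}\cup Y$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $W<Q_1<\dots<Q_m$ be subsets of $\omega_2$, where
$W$ is countable and $|Q_r|=\aleph_1$ for all $r$. Then there are
$\delta_r\in Q_r$ such that
\begin{equation}\label{E:select}
   \delta_r\notin\Phi(\gamma,\delta_s),\quad\text{if }r<s,\
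   \gamma\in W\cup\{\delta_1,\dots,\delta_{s-1}\},\text{ and }
   \gamma\ne\delta_r.
\end{equation}
Indeed, choose $\delta_m,\dots,\delta_1$ in this order. After choosing
$\delta_s$, delete the countable set
$\bigcup_{\gamma\in W}\Phi(\gamma,\delta_s)$ from
$Q_1,\dots,Q_{s-1}$, and shrink these sets further by
Lemma~\ref{L:thin}, with $\psi(\gamma)=\Phi(\gamma,\delta_s)$.

\emph{Step 2.} Call a pair $\alpha<\beta$ \emph{$m$-good}, if there
is an $m$-element set $Y>\{\beta\}$ such that all pairs of
$\{\alpha,\beta\}\cup Y$ are isolated in this set. Let $\theta$ be
the ordinal product $\omega_1\cdot\omega$. We claim that there is a
$\beta>\theta$ of cofinality $\omega_1$ such that, for each $m$, the
pair $\alpha<\beta$ is $m$-good for all but finitely many $\alpha$.

Otherwise, every $\beta>\theta$ of cofinality $\omega_1$ has a number
$m_\beta$ and a countably infinite set $W_\beta\subseteq\beta$ of
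ordinals $\alpha$ for which $\alpha<\beta$ is not $m_\beta$-good.
Since $W_\beta$ is bounded in $\beta$, Fodor's Lemma gives a
$\rho<\omega_2$ such that $W_\beta\subseteq\rho$ for $\aleph_2$
ordinals $\beta$. Now $\rho$ is the union of an ascending
$\omega_1$-sequence of countable sets, and each of these $W_\beta$ is
contained in a term of the sequence. So there are a number $m$ and a
countable $W\subseteq\rho$ such that $m_\beta=m$ and
$W_\beta\subseteq W$ for $\aleph_2$ ordinals $\beta$.

Let $Q_1$ consist of $\aleph_1$ such ordinals above $\rho$, and take
sets $Q_2<\dots<Q_{m+1}$ of cardinality $\aleph_1$ above $Q_1$. Choose
$\delta_1,\dots,\delta_{m+1}$ satisfying \eqref{E:select}. Put
$\beta=\delta_1$, and pick $\alpha\in W_\beta$ outside the finite set
$\bigcup_{r<s}\Phi(\delta_r,\delta_s)$. Then
$Y=\{\delta_2,\dots,\delta_{m+1}\}$ shows that $\alpha<\beta$ is
$m$-good, a contradiction.

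\emph{Step 3.} Fix $\beta$ as in Step 2. For each $r<\omega$, choose
an uncountable subset $Q_r$ of the interval
$[\omega_1\cdot r,\omega_1\cdot(r+1))$ such that the sets
$\Phi(\gamma,\beta)$, $\gamma\in Q_r$, form a $\Delta$-system. As
$[\theta,\beta)$ is uncountable, it contains an $\alpha$ that lies in
none of the roots and for which $\alpha<\beta$ is $m$-good for every
$m$.

Given $m$, let $Y$ witness that $\alpha<\beta$ is $m$-good. Delete
from $Q_1,\dots,Q_m$ the elements of all sets $\Phi(\gamma,\delta)$
with $\gamma<\delta$ in $\{\alpha,\beta\}\cup Y$. Delete also those
$\gamma$ for which $\alpha\in\Phi(\gamma,\beta)$; there is at most one
in each $Q_r$. Next, shrink $Q_1,\dots,Q_m$ by Lemma~\ref{L:thin},
with $\psi(\gamma)=\Phi(\gamma,\alpha)\cup\Phi(\gamma,\beta)$.
Finally, apply Step~1 to these sets, with $W=\es$. The $m$ elements
obtained form the required set $X$.
\end{proof}

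\section{The blocks}\label{S:blocks}

In this section and the next, $F$ is the free bounded lattice on a set
$\Omega$ of cardinality $\aleph_2$, $K$ is a lattice, and
$\mu\colon\Con K\to\Con F$ is an isomorphism. We write $\Theta(x,y)$
for a principal congruence. A \emph{term} is built from variables by
$\vee$ and $\wedge$; a \emph{polynomial} may also have coefficients
from $K$.

An \emph{assignment} is a map $f\colon\Omega\to A$ into a finite
nontrivial lattice $A$. Let $\ker f$ be the kernel of the
$\{0,1\}$-homomorphism $F\to A$ extending $f$. For $x,y\in K$, write
\[
   x\le_f y,\quad\text{if}\quad\mu\Theta(x\wedge y,x)\subseteq\ker f.
\]
This says that $x\le y$ holds in $K/\mu^{-1}(\ker f)$. So $\le_f$ is a
quasi-ordering that contains the ordering of $K$ and is preserved by
all polynomials. Let $\equiv_f$ be the associated congruence.

The congruence $\mu\Theta(x\wedge y,x)$ is compact, so it is generated
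by finitely many pairs. Hence, \emph{for all $x,y\in K$, there is a
finite system of equations of bounded lattices, in a finite set of
variables $S(x,y)\subseteq\Omega$, such that $x\le_f y$ iff $f$
satisfies this system}. In particular, for a given $A$, whether
$x\le_f y$ depends only on the restriction of $f$ to $S(x,y)$.

The largest congruence of $F$ is compact, hence so is the largest
congruence of $K$. It is, therefore, of the form $\Theta(o,i)$, with
$o\le i$ in $K$. Note that $i\nleq_f o$, for every assignment $f$. For
$\xi\in\Omega$, the elements $o$ and $i$ are congruent modulo
$\mu^{-1}\Theta(0,\xi)\vee\mu^{-1}\Theta(\xi,1)$. So we can fix a
sequence
\[
   o=z_0^\xi\le z_1^\xi\le z_2^\xi\le\cdots
\]
in $K$, eventually equal to $i$, such that $z_{j-1}^\xi$ and $z_j^\xi$
are congruent modulo $\mu^{-1}\Theta(0,\xi)$ for odd $j$, and modulo
$\mu^{-1}\Theta(\xi,1)$ for even $j$. For a finite $B\subseteq\Omega$,
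put
\[
   z_j(B)=o\vee\bigvee\{\,z_j^\xi\mid\xi\in B\,\}.
\]

\begin{definition}\label{D:negligible}
A number $j<\omega$ is \emph{negligible}, if for every unary
polynomial $q$ and every $k\in K$, there is a set $N\subseteq\Omega$
with $|N|\le\aleph_1$ such that
\[
   k\le_f q(z_j(B))\quad\text{implies that}\quad k\le_f q(o),
\]
for all assignments $f$ and all finite $B\subseteq\Omega-N$.
\end{definition}

Clearly, $0$ is negligible. There is an $n$ such that $z_n^\xi=i$ for
$\aleph_2$ elements $\xi$; this $n$ is not negligible, as $q(x)=x$ and
$k=i$ show. From now on, \emph{$j$ is the least number that is not
negligible}, and $N(q,k)$ denotes a set provided by
Definition~\ref{D:negligible} for $j-1$.

We may assume that
\begin{equation}\label{E:parity}
   f(\xi)=0\quad\text{implies that}\quad z_j^\xi\equiv_f z_{j-1}^\xi.
\end{equation}
This holds if $j$ is odd. If $j$ is even, keep the elements
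$z_n^\xi$, but compose $\mu$ with the automorphism of $\Con F$ induced
by the dual automorphism of $F$ fixing the generators. This
interchanges $\Theta(0,\xi)$ and $\Theta(\xi,1)$. The new relation
$\le_f$ for $f\colon\Omega\to A$ is the old one for the same map into
the dual of $A$, so Definition~\ref{D:negligible} is not affected.

\begin{lemma}\label{L:family}
There are an element $k\in K$, a unary polynomial $p$ with
$p(x)\le k$ for all $x$, an assignment $g\colon\Omega\to A$, and finite
subsets $Z$ and $B_\iota\subseteq C_\iota$ of $\Omega$, for $\iota$ in
a set $I$ of cardinality $\aleph_2$, such that, with
$u_\iota=p(z_j(B_\iota))$,
\begin{enumerate}
\item[(i)] the sets $C_\iota$ are disjoint from each other and from $Z$;
\item[(ii)] $k\nleq_g p(o)$ and $S(k,p(o))\subseteq Z$;
\item[(iii)] $k\le_g u_\iota$ and $S(k,u_\iota)\subseteq Z\cup C_\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
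Let $q$ and $k$ show that $j$ is not negligible, and put
$p(x)=k\wedge q(x)$. By recursion on $\iota<\omega_2$, we find pairwise
disjoint finite sets $B_\iota$ and assignments $f_\iota$ such that
$k\le_{f_\iota}u_\iota$ and $k\nleq_{f_\iota}p(o)$. Put
\[
   E_\iota=B_\iota\cup S(k,u_\iota)\cup S(k,p(o)).
\]
Keeping $\aleph_2$ indices, we may assume that the $E_\iota$ form a
$\Delta$-system with root $Z$, and that no $B_\iota$ meets $Z$. Up to
isomorphism, there are only countably many finite lattices, so we may
also assume that all $f_\iota$ map into the same lattice $A$ and agree
on $Z$. Put $C_\iota=E_\iota-Z$, and let $g\colon\Omega\to A$ agree
with $f_\iota$ on $E_\iota$, for every~$\iota$.
\end{proof}

Fix these objects. By recursion on $\gamma<\omega_2$, we select two
distinct indices $\gamma0,\gamma1\in I$ not selected before; we then
call $\gamma$ a \emph{block}, and put
\begin{gather*}
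   B_\gamma=B_{\gamma0}\cup B_{\gamma1},\qquad
   C_\gamma=C_{\gamma0}\cup C_{\gamma1},\qquad
   v_\gamma=p(z_{j-1}(B_\gamma)),\\
   U_\gamma=\{u_{\gamma0},\ u_{\gamma1},\
   u_{\gamma0}\wedge u_{\gamma1},\ u_{\gamma0}\vee u_{\gamma1}\}.
\end{gather*}
Note that $U_\gamma\subseteq[p(o),k]$. Let $K_\gamma$ be the
sublattice of $K$ generated by $k$, the coefficients of $p$, and all
$u_{\delta0}$, $u_{\delta1}$, $v_\delta$ with $\delta<\gamma$. We make
the selection so that
\begin{enumerate}
\item[(B1)] $C_\gamma\cap N(q,k)=\es$, for every unary polynomial $q$
with coefficients in~$K_\gamma$;
\item[(B2)] $C_\gamma\cap S(x,y)=\es$, for all $x,y\in K_\gamma$.
\end{enumerate}
This is possible: $|K_\gamma|\le\aleph_1$ and the $C_\iota$ are
pairwise disjoint, so at most $\aleph_1$ indices are excluded.

For $\gamma<\delta$, let $\Phi(\gamma,\delta)$ be the set of all
blocks $\rho<\delta$ such that $C_\rho$ meets one of the sets
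\begin{equation}\label{E:supports}
   S(x,y\vee v_\gamma),\quad S(y,x\vee v_\delta),
   \qquad\text{where }x\in U_\gamma,\ y\in U_\delta.
\end{equation}
Then $\Phi(\gamma,\delta)$ is finite. By (B2), no $C_\rho$ with
$\rho>\delta$ meets the sets \eqref{E:supports}. So if $\gamma$ and
$\delta$ form an isolated pair of $\Gamma$, then these sets are
disjoint from $C_\rho$, for all $\rho\in\Gamma-\{\gamma,\delta\}$.

\section{Computing with blocks}\label{S:labels}

Let $L$ be a finite nontrivial lattice and let $\Gamma$ be a finite
set of blocks. Suppose that every $\gamma\in\Gamma$ is given two
\emph{labels} $a_{\gamma0},a_{\gamma1}\in L$. Call $\gamma$
\emph{simple}, if its labels are equal. We say that $x\in U_\gamma$
\emph{represents $a\in L$ at $\gamma$}, if
\[
   x=w(u_{\gamma0},u_{\gamma1})\quad\text{and}\quad
   a=w(a_{\gamma0},a_{\gamma1}),
\]
where $w$ is one of the terms $x_0$, $x_1$, $x_0\wedge x_1$,
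$x_0\vee x_1$. Define an assignment $h\colon\Omega\to A\otimes L$ by
\[
   h(\xi)=
   \begin{cases}
      g(\xi)\otimes a_{\gamma\eps},
         &\text{if $\xi\in C_{\gamma\eps}$, where $\gamma\in\Gamma$
          and $\eps<2$;}\\
      g(\xi)\otimes1,&\text{otherwise.}
   \end{cases}
\]
For $e\in L^-$, define $g_e\colon\Omega\to A$ by $g_e(\xi)=h(\xi)(e)$.
Thus $g_e$ is $0$ on those $C_{\gamma\eps}$ with $\gamma\in\Gamma$ and
$e\nleq a_{\gamma\eps}$, and it agrees with $g$ elsewhere.

\begin{lemma}\label{L:local}
Let $D$ be a distributive $\{0,1\}$-sublattice of $L$.
\begin{enumerate}
\item[(i)] Let $x,y\in K$, and let $D$ contain the labels of every
$\gamma\in\Gamma$ for which $C_\gamma$ meets $S(x,y)$. Then $x\le_h y$
iff $x\le_{g_e}y$ for all $e\in\J(D)$.
\item[(ii)] Let $x$ represent $a$ at a block $\gamma\in\Gamma$ whose
labels are in $D$, and let $e\in\J(D)$. If $e\le a$, then
$k\le_{g_e}x$. If $e\nleq a$, then $x\le_{g_e}v_\gamma$.
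\end{enumerate}
\end{lemma}

\begin{proof}
(i) The assignment $h$ maps $S(x,y)$ into the sublattice $T$ of
Lemma~\ref{L:tensor}. By part (ii) of that lemma, $h$ satisfies an
equation in these variables iff all $g_e$, $e\in\J(D)$, do.

(ii) First, let $x=u_{\gamma\eps}$ and $a=a_{\gamma\eps}$. If
$e\le a$, then $g_e$ agrees with $g$ on $Z\cup C_{\gamma\eps}$, and we
apply Lemma~\ref{L:family}(iii). If $e\nleq a$, then $g_e$ is $0$ on
$B_{\gamma\eps}$, and \eqref{E:parity} gives
$x\equiv_{g_e}p(z_{j-1}(B_{\gamma\eps}))\le v_\gamma$. The cases of the
meet and the join follow, because $e$ is join-prime in $D$.
\end{proof}

\begin{lemma}\label{L:one}
For $\gamma\in\Gamma$, we have $k\le_h u_{\gamma0}$ iff
$a_{\gamma0}=1$.
\end{lemma}

\begin{proof}
Let $D$ be generated by $0$, $1$, and the two labels of $\gamma$. It
is distributive, and Lemma~\ref{L:local}(i) applies to $k$ and
$u_{\gamma0}$ by Lemma~\ref{L:family}. If $a_{\gamma0}=1$, then
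$k\le_h u_{\gamma0}$ follows from Lemma~\ref{L:local}(ii).

Otherwise, take $e\in\J(D)$ with $e\nleq a_{\gamma0}$. If
$k\le_h u_{\gamma0}$, then
\[
   k\le_{g_e}u_{\gamma0}\le_{g_e}v_\gamma=p(z_{j-1}(B_\gamma)).
\]
By (B1), $B_\gamma$ is disjoint from $N(p,k)$, so $k\le_{g_e}p(o)$.
Since $g_e$ agrees with $g$ on $Z$, this contradicts
Lemma~\ref{L:family}(ii).
\end{proof}

The next two lemmas say that representatives of the same element agree
up to an error, and that errors coming from later blocks can be removed.

\begin{lemma}\label{L:transfer}
Let $\gamma$ and $\delta$, in either order, form an isolated pair of
$\Gamma$, and let at least one of them be simple. If $x$ represents
$a$ at $\gamma$ and $y$ represents $a$ at $\delta$, then
$x\le_h y\vee v_\gamma$.
\end{lemma}

\begin{proof}
The labels of the simple block equal $a$, which lies in the sublattice
generated by the two labels of the other block. So $0$, $1$, and the
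four labels generate a distributive sublattice $D$. The pair is
isolated, so Lemma~\ref{L:local}(i) applies to $x$ and
$y\vee v_\gamma$. Let $e\in\J(D)$. By Lemma~\ref{L:local}(ii), we have
$x\le k\le_{g_e}y$ if $e\le a$, and $x\le_{g_e}v_\gamma$ otherwise.
\end{proof}

\begin{lemma}\label{L:error}
Let $t$ be an $n$-ary term and let $y_\nu\in U_{\delta_\nu}$, for
$1\le\nu\le n$. Let $E>\{\delta_1,\dots,\delta_n\}$ be a finite
nonempty set of blocks, and put $v=\bigvee_{\gamma\in E}v_\gamma$. Then
\[
   k\le_h t(y_1\vee v,\dots,y_n\vee v)\quad\text{implies that}\quad
   k\le_h t(y_1,\dots,y_n).
\]
\end{lemma}

\begin{proof}
Put $B=\bigcup_{\gamma\in E}B_\gamma$ and
$q(x)=t(y_1\vee p(x),\dots,y_n\vee p(x))$. Since
$v\le p(z_{j-1}(B))$, we have $k\le_h q(z_{j-1}(B))$. The coefficients
of $q$ are in $K_\gamma$, for every $\gamma\in E$, so $B$ is disjoint
from $N(q,k)$ by (B1). Hence $k\le_h q(o)$. Finally,
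$q(o)=t(y_1,\dots,y_n)$, because $p(o)\le y_\nu$ for all $\nu$.
\end{proof}

Now let $\alpha<\beta$ be given by Lemma~\ref{L:free} for our map
$\Phi$, and put
\[
   \vec y=\langle y_1,y_2,y_3,y_4\rangle
   =\langle u_{\alpha0},u_{\alpha1},u_{\beta0},u_{\beta1}\rangle.
\]
These four elements of $K$ do not depend on $L$, $\Gamma$, or the labels.

\begin{proposition}\label{P:main}
Let $s$ and $t$ be $4$-ary terms such that $s(\vec y)\le t(\vec y)$ in
$K$. Then $s(\vec b)=1$ implies that $t(\vec b)=1$, for every finite
nontrivial lattice $L$ and every $\vec b\in L^4$.
\end{proposition}

\begin{proof}
By a \emph{round}, we mean a set $R$ of $|L|+|L|^2$ distinct labeled
blocks: a simple block $R(a)$ with labels $a,a$, for each $a\in L$,
and a block $R(a,a')$ with labels $a,a'$, for each
$\langle a,a'\rangle\in L^2$.

Let $n$ be the number of occurrences of variables in $t$. Take $X$ and
$Y$ as in Lemma~\ref{L:free}, for $m=2n(|L|+|L|^2)$. Divide $X$ into
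sets $R_1<\dots<R_{2n}$ of equal size, and label each of them as a
round. Shrink $Y$ to $|L|+|L|^2$ elements, and label it as a round.
Give $\alpha$ the labels $b_1,b_2$ and $\beta$ the labels $b_3,b_4$.
Let $h$ be the assignment for $\Gamma=X\cup\{\alpha,\beta\}\cup Y$. All
pairs to which we apply Lemma~\ref{L:transfer} below are isolated, by
Lemma~\ref{L:free}.

\emph{Step 1.} We use the blocks of $Y$ to prove that
$k\le_h s(\vec y)$. For $a\in L$, let $c(a)=u_{\gamma0}$, where
$\gamma=Y(a)$. Put $v=\bigvee_{\gamma\in Y}v_\gamma$, and for a $4$-ary
term $r$, put $r^*=r(y_1\vee v,\dots,y_4\vee v)$; note that $v\le r^*$.
We show, by induction on $r$, that
\begin{equation}\label{E:lower}
   c(r(\vec b))\le_h r^*.
\end{equation}
For the $\nu$th variable, apply Lemma~\ref{L:transfer} to $Y(b_\nu)$
and $\alpha$ or $\beta$. Now let $r=r_0\circ r_1$, where $\circ$ is
$\wedge$ or $\vee$. Put $a_\eps=r_\eps(\vec b)$ and $\gamma=Y(a_0,a_1)$.
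Lemma~\ref{L:transfer} and the induction hypothesis give
\[
   u_{\gamma\eps}\le_h c(a_\eps)\vee v\le_h r_\eps^*,
   \qquad\text{for }\eps<2.
\]
Using Lemma~\ref{L:transfer} once more, we obtain
\[
   c(a_0\circ a_1)\le_h(u_{\gamma0}\circ u_{\gamma1})\vee v\le_h r^*,
\]
which proves \eqref{E:lower}. Since $s(\vec b)=1$, Lemma~\ref{L:one}
and \eqref{E:lower} yield $k\le_h c(1)\le_h s^*$. By
Lemma~\ref{L:error}, $k\le_h s(\vec y)$. Therefore, $k\le_h t(\vec y)$.

\emph{Step 2.} We use the blocks of $X$ to conclude that $t(\vec b)=1$.
Put $R_{2n+1}=\{\alpha,\beta\}$. Lemmas~\ref{L:transfer} and
\ref{L:error}, with $E=R_{d+1}$, justify the following \emph{move},
for $1\le d\le2n$:

\smallskip
\emph{For $1\le\nu\le l$, let $x_\nu$ represent $a_\nu$ at a block of
$R_{d+1}$ and let $x_\nu'$ represent $a_\nu$ at a block of $R_d$, at
least one of these two blocks being simple. If $r$ is a term and
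$k\le_h r(x_1,\dots,x_l)$, then $k\le_h r(x_1',\dots,x_l')$.}
\smallskip

We prove the following statement by induction on $l$, for $1\le l\le n$:

\smallskip
\emph{Let $r$ be a term in $l$ variables, each occurring exactly once.
For $1\le\nu\le l$, let $x_\nu$ represent $a_\nu$ at a block of
$R_{2l+1}$. If $k\le_h r(x_1,\dots,x_l)$, then $r(a_1,\dots,a_l)=1$.}
\smallskip

First, move to the representatives $u_{\gamma0}$ at the simple blocks
$\gamma=R_{2l}(a_\nu)$. If $l=1$, then Lemma~\ref{L:one} gives $a_1=1$.
If $l>1$, then some subterm of $r$ is obtained from two variables, say
the first two, by an operation $\circ\in\{\wedge,\vee\}$. Move again,
to $R_{2l-1}$. This time, represent $a_1$ and $a_2$ by $u_{\gamma0}$
and $u_{\gamma1}$, where $\gamma=R_{2l-1}(a_1,a_2)$, and represent the
other $a_\nu$ at $R_{2l-1}(a_\nu)$. The value of the subterm is now
$u_{\gamma0}\circ u_{\gamma1}$, which represents $a_1\circ a_2$ at
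$\gamma$. Regard the subterm as a single variable. The induction
hypothesis applies and gives $r(a_1,\dots,a_l)=1$.

Apply this statement with $l=n$ to the term obtained from $t$ by
making all occurrences of variables distinct. It yields $t(\vec b)=1$.
\end{proof}

\section{Congruence lattices}\label{S:main}

\begin{theorem}\label{T:main}
Let $H$ be a free lattice, or a free bounded lattice, on at least
$\aleph_2$ generators. Every lattice $K$ with $\Con K\cong\Con H$ has
a sublattice isomorphic to $\FL(3)$.
\end{theorem}

\begin{proof}
The lattice $F$ of Section~\ref{S:blocks} is a quotient of $H$, and
the corresponding quotient of $K$ has congruence lattice isomorphic to
$\Con F$. If three elements of a quotient of $K$ freely generate a
free lattice, then so do any preimages of them. So we may assume that
$H=F$.

We show that $y_1$, $y_2$, $y_3$ freely generate a free sublattice of
$K$. Let $s$ and $t$ be ternary terms with $s\nleq t$ in $\FL(3)$. The
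finite lattices generate $\mathbf L$, so there are a finite lattice
$L_0$ and $\vec b\in L_0^3$ such that $s(\vec b)\nleq t(\vec b)$. In
particular, $t(\vec b)<1$. Let $L$ be obtained from $L_0$ by adding a
doubly irreducible element $b_4$ with lower cover $t(\vec b)$ and
upper cover $1$. Then $L_0$ is a sublattice of $L$, and
\[
   s(\vec b)\vee b_4=1,\qquad t(\vec b)\vee b_4=b_4<1.
\]
By Proposition~\ref{P:main},
$s(y_1,y_2,y_3)\vee y_4\nleq t(y_1,y_2,y_3)\vee y_4$. Hence
$s(y_1,y_2,y_3)\nleq t(y_1,y_2,y_3)$, as required.
\end{proof}

This answers the two questions of the Introduction:

\begin{corollary}\label{C:problems}
The lattice $\Con\FL(\aleph_2)$ is not isomorphic to the congruence
lattice of any locally finite lattice, nor to that of any lattice
satisfying a nontrivial lattice identity. In particular, it is not
the congruence lattice of a modular lattice, or of an $n$-modular
lattice for any $n$.
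\end{corollary}

\begin{proof}
By P. M. Whitman \cite{Wh42}, $\FL(3)$ contains $\FL(\aleph_0)$. So it
is infinite and satisfies no nontrivial identity.
\end{proof}

By the results of \cite{We00} and \cite{GLW00} quoted in the
Introduction, both parts of Corollary~\ref{C:problems} fail for
$\FL(\aleph_1)$.

For lattice varieties $\mathbf V$ and $\mathbf W$, the \emph{critical
point} $\crit(\mathbf V;\mathbf W)$ is the least number of compact
elements in a lattice that is the congruence lattice of a member of
$\mathbf V$ but of no member of $\mathbf W$; it is $\infty$ if there
is no such lattice. Corollary~\ref{C:problems} and \cite{We00} give:

\begin{corollary}\label{C:crit}
For every lattice variety $\mathbf W\ne\mathbf L$, we have
$\crit(\mathbf L;\mathbf W)\le\aleph_2$. Equality holds if $\mathbf W$
contains all modular lattices.
\end{corollary}

\section{Varieties closed under tensor product}\label{S:varieties}

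In Section~\ref{S:labels}, we had no control over the lattice $A$, and
we needed an assignment into $A\otimes L$. To repeat the argument for
the free lattices of a variety $\mathbf V$, we would want $\mathbf V$
to be \emph{closed under tensor product}: $A\otimes L\in\mathbf V$, for
all finite $A,L\in\mathbf V$. Problem~1 of \cite{GW99} asks for these
varieties. We determine them in this section.

By a \emph{system} on a finite nonempty set $P$, we mean a closure
system on $P$ that contains $\es$ and all singletons; it is a lattice
under inclusion. Let $A$ and $B$ be systems on $P$ and $Q$, where
$P\cap Q=\{x\}$. Their \emph{gluing at $x$} is the system
\[
   A*B=\{\,S\subseteq P\cup Q\mid S\cap P\in A,\ S\cap Q\in B\,\}.
\]

\begin{lemma}\label{L:gluing}
$A*B$ is isomorphic to a principal ideal of $A\otimes B$.
\end{lemma}

\begin{proof}
Put $e=\{x\}$. For $S\in A*B$, define $\varphi_S\colon B^-\to A$ by
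$\varphi_S(e)=S\cap P$ and, for $E\ne e$, by $\varphi_S(E)=e$ if
$E\subseteq S$, and $\varphi_S(E)=\es$ otherwise. If $E,E'\in B^-$ are
not both equal to $e$, then $E\vee E'\ne e$. In this case, both
$\varphi_S(E\vee E')$ and $\varphi_S(E)\cap\varphi_S(E')$ equal $e$ if
$E\cup E'\subseteq S$, and $\es$ otherwise. So $\varphi_S\in A\otimes B$.

Conversely, let $\varphi\le\varphi_{P\cup Q}$ in $A\otimes B$. The sets
$E$ with $x\in\varphi(E)$, together with $\es$, form an ideal of $B$;
let $E_0$ be its largest element. Then $x\in E_0$ iff
$x\in\varphi(e)$, so $S=\varphi(e)\cup E_0$ belongs to $A*B$, and
$\varphi=\varphi_S$. The two constructions are isotone and inverse to
each other.
\end{proof}

Let $G$ be the system of all subsets of $\{1,2,3\}$ other than $\{1,2\}$.

\begin{lemma}\label{L:G}
$G$ embeds into $N_5\otimes N_5$.
\end{lemma}

\begin{proof}
Write $N_5=\{0,a,b,c,1\}$, with $a<b$. Evaluation at $a$, $b$, $c$
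identifies $N_5\otimes N_5$ with the poset of all
$\langle x,y,z\rangle\in N_5^3$ such that $x\wedge z\le y\le x$. The
set $\{b\}\times\{a,b\}\times\{0,a,c,1\}$ is an eight-element Boolean
sublattice of $N_5^3$. All its elements belong to $N_5\otimes N_5$,
except for the coatom $\langle b,a,1\rangle$; and every element of
$N_5\otimes N_5$ above this triple is above $\langle b,b,1\rangle$. So
the other seven elements form a sublattice of $N_5\otimes N_5$
isomorphic to $G$.
\end{proof}

\begin{theorem}\label{T:varieties}
The lattice varieties closed under tensor product are $\mathbf T$,
$\mathbf D$, and~$\mathbf L$.
\end{theorem}

\begin{proof}
These three are closed, as noted in \cite{GW99}. Let $\mathbf V$ be a
nondistributive variety closed under tensor product. It contains $N_5$
or $M_3$. Since $M_3\otimes M_3\cong M_3[M_3]$ is not modular
(Lemma~2.9 of \cite{GW99}), it contains $N_5$ in either case. By
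Lemma~\ref{L:G}, $G\in\mathbf V$, and by Lemma~\ref{L:gluing}, the
systems in $\mathbf V$ are closed under gluing.

Let $s\le t$ hold in $\mathbf V$. We show that it holds in the free
lattice, by the familiar device of a model on the tree of $s$. Let $P$
be the set of occurrences of subterms in $s$, where every meet is
identified with its two immediate subterms; write $[r]$ for the class
of the occurrence $r$. Let $A$ consist of the subsets of $P$ that
contain $[r_0\vee r_1]$ whenever they contain $[r_0]$ and $[r_1]$, for
every occurrence $r_0\vee r_1$ in $s$.

Then $A$ is a system in $\mathbf V$, by induction on $s$. Indeed, for a
variable, $A$ has two elements. For $s=s_0\wedge s_1$, it is obtained by
gluing the systems of $s_0$ and $s_1$ at $[s_0]=[s_1]$. For
$s=s_0\vee s_1$, it is obtained by gluing these systems to $G$, at
$[s_0]=1$ and $[s_1]=2$.

For $x\in P$, let $\lambda(x)$ be the value in the free lattice of the
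longest subterm in the class $x$. Then $\lambda([r])\le r$, with
equality if $r$ is $s$ or an immediate subterm of a join. It follows
that $I(w)=\{\,x\in P\mid\lambda(x)\le w\,\}$ belongs to $A$, for every
term~$w$. Substitute $I(y)$ for each variable $y$, and let $\widehat w$
be the resulting value of $w$ in $A$. By induction,
$\widehat w\subseteq I(w)$ for every term $w$, and $[r]\in\widehat r$
for every occurrence $r$ in $s$. Hence
\[
   [s]\in\widehat s\subseteq\widehat t\subseteq I(t),
\]
that is, $s\le t$ in the free lattice. So $\mathbf V=\mathbf L$.
\end{proof}

Three meanings of ``closed under tensor product'' are proposed in
\cite{GW99}. Ours is the weakest, and $\mathbf T$, $\mathbf D$,
$\mathbf L$ are closed in all three senses. So
Theorem~\ref{T:varieties} settles all three versions of the problem.

\section{Discussion}\label{S:discussion}

Corollary~\ref{C:crit} removes the prime interval assumption from
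Gillibert's theorem in the case $\mathbf V=\mathbf L$. By
Theorem~\ref{T:varieties}, our proof does not carry over, as it stands,
to any other nondistributive variety $\mathbf V$. The following is a
test case.

\begin{problem}
Let $L$ belong to the variety generated by $N_5$. Is $\Con L$
isomorphic to the congruence lattice of a modular lattice?
\end{problem}

\begin{problem}
Is there a locally finite lattice whose congruence lattice is not that
of any modular lattice? Is there a modular lattice whose congruence
lattice is not that of any locally finite lattice?
\end{problem}

The free sublattice in Theorem~\ref{T:main} is countable, because
Lemma~\ref{L:free} fixes only two blocks.

\begin{problem}
Does every lattice $K$ with $\Con K\cong\Con\FL(\aleph_2)$ contain
$\FL(\aleph_2)$?
\end{problem}

\end{document}
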